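\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Push}{\operatorname{Push}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lefschetz fibrations on blow-ups of non-orientable $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

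\begin{abstract}
We determine which closed non-orientable $4$-manifolds admit Lefschetz fibrations over the $2$-sphere after blow-ups.
They are precisely those whose second Stiefel--Whitney class lifts to an integral class twisted by the orientation character, and seven blow-ups suffice, whatever the fundamental group is.
If there is no such lift, as happens for $\RP^2\times\RP^2$, then no connected sum having the manifold as a summand admits a Lefschetz fibration over an orientable surface.
In this case we show that the seven-fold blow-up still fibers over the sphere when two $M$-singularities are allowed besides Lefschetz singularities, and that the number two is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Donaldson \cite{Donaldson}, every closed symplectic $4$-manifold becomes a Lefschetz fibration over $S^2$ after finitely many blow-ups.
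Many more manifolds carry such fibrations if no orientation condition is imposed at the critical points.
Using contact topology, Etnyre and Fuller \cite{EF} proved that every closed oriented $4$-manifold admits an achiral Lefschetz fibration after surgery on a suitable circle.
For a simply connected manifold, this surgery is a connected sum with an $S^2$-bundle over $S^2$.
Results of this kind allow one to describe $4$-manifolds by relations among Dehn twists.

Much less is known for non-orientable manifolds.
Miller and Ozbagci \cite{MO} constructed Lefschetz fibrations over the disk on non-orientable handlebodies without $3$- and $4$-handles.
Baykur and Morgan \cite{BM} proved that every closed non-orientable $4$-manifold has a broken Lefschetz fibration, in which a circle of indefinite folds is permitted.
They also showed that the folds cannot always be avoided, and another manifold without Lefschetz fibrations was given by Hayano \cite{Hayano}.
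These works leave open which closed non-orientable $4$-manifolds admit Lefschetz fibrations, and even whether all of them do after sufficiently many blow-ups.

In this paper, we solve this existence problem up to blow-ups.
Let $X$ be a closed non-orientable $4$-manifold, and let $W(X)\in H^3(X;\Z^w)$ be the twisted Bockstein of $w_2(X)$.
We prove that \textit{some blow-up of $X$ admits a Lefschetz fibration over $S^2$ if and only if $W(X)=0$, and that in this case $X\sharp 7\CP$ admits one} (Theorem~\ref{thm:main}).
The obstruction survives arbitrary connected sums, and it is non-zero for $\RP^2\times\RP^2$.
We also measure how far an obstructed manifold is from being a Lefschetz fibration, in terms of the $M$-singularities of \cite{Hayano}, which are critical circles contained in single fibers.
For every $X$, the manifold $X\sharp 7\CP$ has a map to $S^2$ with only Lefschetz singularities and at most two $M$-singularities, and two are necessary when $W(X)\neq 0$ (Theorem~\ref{thm:two M}).
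We do not determine when $X$ itself admits a Lefschetz fibration; the condition $W(X)=0$ is not sufficient for this (Remark~\ref{rem:blow-up needed}).

The construction uses no contact topology.
We work with singular fibrations on the complement of a link, whose fibers are bounded by the link.
A band can be added to all the fibers, together with two Lefschetz singularities, without changing $X$.
This operation corresponds to the stabilization of open books in \cite{EF}.
Starting from a simplified trisection \cite{BM}, and using the moves on singular fibrations developed in \cite{Baykur,Lekili,BS}, we obtain a fibration with a single circle of folds.
This circle is null-homologous if $W(X)=0$, and its homotopy class can be multiplied by any commutator, so that it can be made null-homotopic.
Adding further bands, we then confine the braid describing the folds to a neighborhood of two components of the link, after which the folds can be traded for Lefschetz singularities.

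Section~2 introduces these fibrations and the operations on them.
In Section~3 we define the obstruction and state the main theorems.
Section~4 produces a null-homotopic circle of folds, and Section~5 eliminates it.
Examples are given in Section~6, and some remaining questions in Section~7.

\subsection*{Conventions and notations}

All manifolds and maps are smooth, and $X$ always denotes a closed connected non-orientable $4$-manifold.
We write $\Z^w$ for its orientation local system, so that $H^{4-i}(X;\Z^w)\cong H_i(X;\Z)$.
A \textit{blow-up} is a connected sum with $\CP$; the orientation of the summand is irrelevant for $X$.
A \textit{Lefschetz singularity} is a critical point modeled on $(z_1,z_2)\mapsto z_1z_2$, with no condition on orientations.
A \textit{Lefschetz fibration} is a surjection onto a surface with connected fibers and only Lefschetz singularities.
A \textit{band} is a $2$-dimensional $1$-handle, possibly twisted.
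Dehn twists are denoted by $t_c$, and mapping classes are composed from right to left.

\section{Based fibrations and their modifications}\label{sec:based}

In this section, we fix the class of maps to be used and collect the operations on them.

Indefinite folds and cusps are modeled on $(t,x,y,z)\mapsto (t,x^2+y^2-z^2)$ and $(t,x,y,z)\mapsto(t,x^3+tx+y^2-z^2)$, respectively.
When one crosses the image of the folds from its \textit{low side} to its \textit{high side}, a tube is added to the fiber.
Let $M=\R^2/(r,s)\sim(-r,s+1)$ be the open M\"obius band.
Following \cite{Hayano}, an \textit{$M$-singularity} is a critical circle modeled on
\[
M\times\C\to\C,\qquad ([r,s],z)\mapsto r\exp(\pi\sqrt{-1}s)+z^2 .
\]
We need the following facts from \cite[Lemma~3.4, Theorem~3.6, Corollary~4.2 and Proposition~A.2]{Hayano}.
A regular fiber of the truncated model is a one-holed Klein bottle $K$, and the cores of its two crosscaps are homotopic to the critical circle.
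The model is a product near $\Pa K$, and its total space is $K\times D^2$ with one $2$-handle attached.
A small perturbation turns the critical circle into a nearby circle of folds with three cusps and embedded image.
The Hessian of $z^2$ shows that these folds and cusps are indefinite, and the high side is the inner one since the cusps point outward.

\begin{definition}
Let $B\subset X$ be a non-empty union of disjoint circles with a tubular neighborhood $B\times D^3$, and put $V=X\setminus\Int(B\times D^3)$.
A map $f:V\to S^2$ is called a \textit{based fibration} of $X$ with \textit{base link} $B$ if
\begin{enumerate}[(I)]
\item
$f$ is the projection on a collar $B\times[0,1)\times S^2$ of $\Pa V$,
\item
$f$ has only Lefschetz singularities, $M$-singularities, and indefinite folds and cusps,
\item
the fibers are connected, distinct components of the critical set have disjoint images, and $f$ is injective on the set $Z_f$ of folds and cusps.
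\end{enumerate}
We call $Z_f$ the \textit{round locus}, and orient it so that the high side lies on the left of its image.
\end{definition}

\noindent
The collar in (I) provides arbitrarily many disjoint sections of $f$.

\subsection*{Homotopies}

We use four known homotopies of $f$; see \cite{Baykur,Lekili,BS} for the first three and \cite{Levine,BH} for the last.
Their elementary steps are supported near points, arcs or disks in $\Int V$, so they are available in non-orientable manifolds (cf.~\cite{BM}).

\begin{enumerate}
\item
\textit{Unsink.}
A homotopy supported near a cusp replaces it by folds and one Lefschetz singularity.

\item
\textit{Push.}
Let $\Delta\subset S^2$ be a disk adjacent to the image of an arc of folds on its low side, and take two disjoint sections over $\Delta$ through regular points.
The image of the arc can be swept across $\Delta$.
Each fiber over $\Delta$ then acquires a tube joining the two sections.

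\item
\textit{Flip-and-slip.}
Suppose that the low side of a circle of folds is a disk without critical values.
Then the circle can be turned into an \textit{island}, that is, a circle with four cusps whose high side is a disk without critical values.
The region surrounding the island is the former high side.

\item
\textit{Cusp merge.}
Let $J$ be a path joining two cusps which projects to an embedded arc of regular values, leaving both cusps toward the low side.
The two cusps can be eliminated, and the round locus changes by oriented band surgery along $J$.
\end{enumerate}

\noindent
To perform a push, one isotopes the feet of the fiberwise $1$-handles onto the sections, using connectedness of the fibers, and drags the handles along the sections.
Thus the other singularities over $\Delta$ play no role.
The moves (1)--(3) preserve the free homotopy classes of the oriented components of $Z_f$.
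In (4), the path $J$ may be changed by any loop in a regular fiber that it meets.

Along a circle of indefinite folds, the normal Hessian has eigenbundles of ranks one and two.
The circle is said to be \textit{untwisted} if the former is trivial.

\begin{lemma}\label{lem:untwisted}
If a component of $Z_f$ has a cusp, then its cusps can be unsunk so that it becomes untwisted.
\end{lemma}

\begin{proof}
In the model of a cusp, the eigenbundle of rank one is spanned by $\Pa_z$ on one branch of folds and by $\Pa_y$ on the other.
The symmetry $y\mapsto -y$ of the model reverses exactly one of these lines.
Hence an unsink and its conjugate by this symmetry connect the two lines in opposite ways.
We use this choice at the last cusp.
\end{proof}

\subsection*{Pairs and bands}

Let $E\to D^2$ be a fibration with compact regular fiber $P$ whose only singularity is a Lefschetz singularity or an $M$-singularity.
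Then $E$ is obtained from $P\times D^2$ by attaching a $2$-handle along a circle $b$ lying over a short arc in $\Pa D^2$.
The double of $E$ along the preimage of $\Pa D^2$ fibers over $S^2$, and is the result of surgery on $P\times S^2$ along $b$.
Remove the preimage of a small disk centered on the equator away from that arc.
We obtain a fibration over a disk, trivialized over the boundary, which has the singularity of $E$ and its mirror image, and whose total space is $P\times D^2$ surgered along $b$.
Substituting it for a trivial piece of another fibration is called \textit{inserting a pair along $b$} in the Lefschetz case, and \textit{inserting an $M$-pair} in the other case.
Both operations change the total space by surgery on $b$.

A pair can be inserted along any two-sided simple closed curve $b\subset P$.
As its vanishing cycles we may take the boundary curves $b',b''$ of an annular neighborhood of $b$, with opposite signs.
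The inserted piece is a product outside small neighborhoods of $b'$ and $b''$, and its monodromy relative to this product part is $(t_{b'}t_{b''}^{-1})^{\pm1}$, where the sign is at our disposal.
This mapping class pushes any disk between $b'$ and $b''$ once around $b$.

Let $V=X\setminus\Int(B\times D^3)$ be as above, and let $h$ be a band attached to $B$ along two arcs.
The manifold $V\cup(h\times S^2)$ has boundary $B'\times S^2$, where $B'$ is obtained from $B$ by band surgery.
Let $X'$ be its union with $B'\times D^3$.

\begin{lemma}\label{lem:band}
Let $b\subset X'$ be an orientation-preserving circle which is homotopic to one passing over $h\times S^2$ exactly once.
Any surgery on $b$ yields $X$, and loops in $V$ keep their homotopy classes under this identification.
\end{lemma}

\begin{proof}
To obtain $X'$ from $X$, we remove the two $4$-balls $(\text{arc})\times D^3$ and glue in $[0,1]\times S^3$.
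Homotopic circles in a $4$-manifold are isotopic, so we may assume that $b$ meets the middle $S^3$ transversely in one point.
The two surgeries therefore cancel.
\end{proof}

In particular, we can add a band $h$ to all fibers of a based fibration of $X$, and insert a pair along a two-sided simple closed curve which lies in a regular fiber and passes over $h$ once.
The result is another based fibration of $X$ with the same round locus.
We call this a \textit{band move}.
The next lemma says that band moves can convert any loop into the core of a band.
When a band is attached along an arc $I\subset\Pa P$, we use the same symbol for its core, oriented from left to right and regarded as a loop based at $I$.

\begin{lemma}\label{lem:conversion}
Let $P$ be a compact connected surface, $I\subset\Pa P$ an arc, $x\in\pi_1(P,I)$ and $\epsilon=\pm1$.
There are bands $h_1,\ldots,h_N$ attached side by side along $I$, and two-sided simple closed curves $b_j\subset P_j=P\cup h_1\cup\cdots\cup h_j$ passing over $h_j$ once, such that
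\[
b_N^*\cdots b_1^*\,x=h_N^{\epsilon}
\]
for some conjugates $b_j^*$ of $b_j^{\pm1}$ in $\pi_1(P_j,I)$.
The band $h_N$ is twisted if and only if $x$ is orientation-reversing.
\end{lemma}

\begin{proof}
Each new band will be placed to the right of the previous ones, and twisted or not so that the corresponding curve is two-sided.
The group $\pi_1(P,I)$ is generated by embedded arcs $y$ from the left end of $I$ to the right end.
For a new band $h$, the following classes are represented by simple closed curves passing over $h$ once:
\[
yh^{-1},\qquad k_1\cdots k_mh,
\]
where $k_1,\ldots,k_m$ are distinct earlier bands listed from left to right.
Multiplying a word on the left by a conjugate of the inverse of such a class, we can replace a subword $y^{\pm1}$ by $h^{\pm1}$, or a subword $(k_1\cdots k_m)^{\pm1}$ by $h^{\mp1}$.

Write $x$ as a word in the generators and treat its letters from left to right.
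We replace a letter $y$ by $h$, and a letter $y^{-1}$ first by $h^{-1}$ and then by $h'$, using new bands each time.
The resulting word has the form $k_1\cdots k_m$.
We replace it by $h^{-1}$, and then by $h'$ if $\epsilon=1$.
The last assertion holds since all the $b_j$ are two-sided.
\end{proof}

\section{An obstruction to Lefschetz fibrations}\label{sec:obstruction}

In this section, we state the main theorems and relate the obstruction to the singular loci of fibrations.

Let $W(X)\in H^3(X;\Z^w)$ be the image of $w_2(X)$ under the Bockstein homomorphism of $0\to\Z^w\xrightarrow{2}\Z^w\to\Z/2\Z\to0$.
It vanishes if and only if $w_2(X)$ lifts to $H^2(X;\Z^w)$.
We have $2W(X)=0$, and the reduction of $W(X)$ modulo $2$ is $Sq^1w_2+w_1w_2=w_3(X)$.

\begin{theorem}\label{thm:main}
For a closed connected non-orientable $4$-manifold $X$, the following conditions are equivalent.
\begin{enumerate}
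\item
$W(X)=0$.
\item
$X\sharp7\CP$ admits a Lefschetz fibration over $S^2$.
\item
For some closed $4$-manifold $Y$, the manifold $X\sharp Y$ admits a Lefschetz fibration over a closed orientable surface.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two M}
If $W(X)\neq0$, then $X\sharp7\CP$ admits a map onto $S^2$ with connected fibers which has exactly two $M$-singularities and otherwise only Lefschetz singularities.
No connected sum $X\sharp Y$ admits such a map with fewer $M$-singularities.
\end{theorem}

The proofs will be completed in Section~\ref{sec:elimination}.
The negative parts come from the following lemma.

\begin{lemma}\label{lem:necessity}
Let $f$ be a map from $X$ to a closed orientable surface $S$ with only Lefschetz singularities and $m$ $M$-singularities.
Then $m$ is even, and $W(X)=0$ if $m=0$.
\end{lemma}

\begin{proof}
If $m=0$, then $TX\cong\Ker df\oplus f^*TS$ outside a finite set.
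Since $w(TS)=1$, the twisted Euler class of $\Ker df$ has coefficients in $\Z^w$ and reduces to $w_2(X)$.
Removing a finite set does not affect $H^2$, and hence $W(X)=0$.

In general, we perturb $f$ to a map with only folds and cusps.
Each $M$-singularity gives an orientation-reversing singular circle, and the remaining singular circles lie in balls.
By \cite{Thom}, the singular set is dual to $w_3(X)$, so that $m\equiv w_1w_3[X]\pmod 2$.
This number vanishes for $\RP^4$ and $\RP^2\times\RP^2$, which generate the unoriented bordism group.
\end{proof}

\begin{lemma}\label{lem:null-homologous}
Let $f$ be a based fibration of $X$ with connected round locus $Z$ and no $M$-singularities.
If $W(X)=0$, then $[Z]=0$ in $H_1(X;\Z)$.
\end{lemma}

\begin{proof}
Put $U=X\setminus(B\cup Z)$.
As above, the twisted Euler class of $\Ker df$ defines a lift $e\in H^2(U;\Z^w)$ of $w_2(U)$.
If $c\in H^2(X;\Z^w)$ is a lift of $w_2(X)$, then $e-c|_U=2a$ for some $a\in H^2(U;\Z^w)$.
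On a meridian sphere of $B$, the bundle $\Ker df$ is trivial.
On a meridian sphere of $Z$, it is the orthogonal complement of the gradient of $x^2+y^2-z^2$, which has Euler number $\pm2$.
The class $c$ vanishes on all these spheres, so $a$ takes the values $0$ and $\pm1$ on them, respectively.
Therefore the coboundary of $a$ in $H^3(X,U;\Z^w)\cong H_1(B\cup Z;\Z)$ is $\pm[Z]$.
By exactness, its image in $H_1(X;\Z)$ is zero.
\end{proof}

\section{Based fibrations with null-homotopic round loci}\label{sec:null-homotopic}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:null-homotopic}
The manifold $X$ has a based fibration with at most two $M$-singularities whose round locus is a single untwisted circle of folds, null-homotopic in $X$.
If $W(X)=0$, it can be chosen to have no $M$-singularities.
\end{proposition}

\begin{lemma}\label{lem:existence}
There is a based fibration of $X$ without $M$-singularities or cusps such that the image of its round locus is a non-empty union of concentric circles, each having its high side inside, and the fundamental group of a central regular fiber surjects onto $\pi_1(X)$.
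\end{lemma}

\begin{proof}
By \cite[Theorem~2]{BM}, $X$ has a simplified trisection.
In particular, there is a map $X\to D^2$ with connected fibers whose critical image consists of $\Pa D^2$, which is the image of definite folds, and disjoint nested embedded circles, which are images of indefinite folds and cusps and have their high sides inside.
Unsink the cusps and push the resulting Lefschetz singularities into the central disk.
We obtain $X=L_0\cup T(C,\phi)$, where $C$ is a $3$-dimensional handlebody, $T(C,\phi)$ is the mapping torus of a diffeomorphism $\phi$ of $C$, and $L_0$ is a Lefschetz fibration over a disk with fiber $\Pa C$.
Since $X$ is obtained from $\Pa C\times D^2$ by adding cells of dimension at least two, $\pi_1(\Pa C)\to\pi_1(X)$ is onto.
In particular the genus $g$ of $C$ is positive.

Choose a disk in $\Pa C$ missing the vanishing cycles, and write it as the union of a smaller disk $P$ and an annulus $A$.
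Let $\Sigma$ be the closure of its complement.
We may assume that $L_0$ contains the product $(P\cup A)\times D^2$, and that $\phi$ is the identity on $P\cup A$.
We regard $A\times D^2$ as $B\times D^3$, and $C$ as $P\times[0,1]$ with $g$ $1$-handles attached to $P\times\{1\}$.
Then
\begin{equation}\label{eq:decomposition}
V=L\cup T(C,\phi)\cup(P\times D^2),
\end{equation}
where $L$ is a Lefschetz fibration with fiber $\Sigma$.
Let $\mathbf d=(d_1,\ldots,d_g)$ be the system of cocores of the $1$-handles.
We will modify \eqref{eq:decomposition} so that $\phi$ preserves every $d_i$.

The ordered system $\phi(\mathbf d)$ is related to $\mathbf d$ by isotopies and slides of disks away from $P\cup A$.
Indeed, the usual outermost arc argument, which does not involve orientations, relates them by replacing one disk at a time by a disjoint one, and such replacements and transpositions are compositions of slides.
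Consider one slide in this sequence, say of $d'_l$ over $d'_i$ along an arc $a\subset\Sigma$, where $\mathbf d'$ is the current system.
Let $\Sigma_i$ be the result of compressing $\Sigma$ along $d'_i$.
It contains two copies of $d_i'$, and we denote by $D$ the one at the end of $a$.

Add a band $h$ to $P$ and $\Sigma$, and $h\times[0,1]$ to $C$; this adds $h\times S^2$ to $V$.
The surface obtained by cutting $\Sigma$ along $\Pa\mathbf d'\cup a$ is connected.
Hence there is a simple closed curve $b\subset\Sigma_i\cup h$ which starts at $D$, follows $a$, crosses $\Pa d'_l$, passes over $h$ once and returns to $D$, with no other intersection with the disks or their copies.
Twisting $h$ if necessary, we make $b$ two-sided.
Pushing $D$ around $b$ in the appropriate direction defines a diffeomorphism $\tau=(t_{b'}t_{b''}^{-1})^{\pm1}$ of $\Sigma\cup h$, which performs the given slide on $\Pa\mathbf d'$.

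Let $C_i\subset C$ be the cobordism between $\Sigma_i\cup h$ and $\Sigma\cup h$.
The part $C_i\times(\text{arc})$ of the mapping torus maps to a rectangle with one arc of folds.
Insert a pair along $b$ on its low side, push the folds across the pair using the two copies of $d'_i$ as sections, and include the two new singularities in $L$.
We again have a decomposition \eqref{eq:decomposition}, in which $\phi$ is composed with an extension of $\tau$ that is the identity outside $C_i$.
By Lemma~\ref{lem:band} the closed manifold is still $X$.

After doing this for all the slides, we can isotope $\phi$ so that it preserves each $1$-handle and acts on it by an isometry.
The restriction of $\phi$ to $P\times\{1\}$ is then homotopic, and thus isotopic, to the identity relative to $\Pa P$.
A diffeomorphism of a handlebody is determined up to isotopy by its boundary values, so we may assume that $\phi$ is level-preserving on $P\times[0,1]$.
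Now $\phi$ preserves a Morse function on $C$ with $g$ critical points of index one at distinct levels.
This function defines a map from $T(C,\phi)$ to an annulus, which completes the required based fibration.
\end{proof}

\begin{lemma}\label{lem:inversion}
Let $Z$ be a component of the round locus of a based fibration, and let $\Delta$ be the disk on the low side of $f(Z)$.
By the moves \textup{(1)--(3)} we can turn $Z$ into an island, in such a way that all the critical values formerly in $\Delta$ lie outside it.
\end{lemma}

\begin{proof}
Unsink the cusps of $Z$.
Push $Z$ across all the critical values in $\Delta$, using two sections in the collar of $\Pa V$, and apply a flip-and-slip.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null-homotopic}]
We call a based fibration \textit{good} if its round locus is connected and has at least two cusps, and the fundamental group of a regular fiber on the low side surjects onto $\pi_1(X)$.
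Take the fibration of Lemma~\ref{lem:existence}, and apply Lemma~\ref{lem:inversion} to its circles, beginning with the outermost one.
They become $g$ islands, all surrounded by the former central region.
Joining them by cusp merges, we obtain a good fibration.
Let $Z$ be its round locus.

\medskip
\noindent\textit{Step 1: making $Z$ null-homologous.}
If $W(X)=0$, there is nothing to do by Lemma~\ref{lem:null-homologous}.
In general, $-[Z]$ is a sum of at most two classes of orientation-reversing loops.
It is thus enough to add to $[Z]$ the class of a given orientation-reversing loop $x$, at the cost of one $M$-singularity.

Applying the band moves given by Lemma~\ref{lem:conversion} on the low side, we may assume that the fiber there has a twisted band $h$ whose core is homotopic to $x$ in $X$.
Add another twisted band $h'$ next to it, and let $K$ be the one-holed Klein bottle formed by $h$, $h'$ and a disk.
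Identify $K$ with the fiber of the model of an $M$-singularity, matching $h$ and $h'$ with the cores of the crosscaps, and insert the corresponding $M$-pair.
The model retracts onto its critical circle by $(r,z)\mapsto(t^2r,tz)$.
Hence the attaching circle of its $2$-handle normally generates the kernel of a homomorphism $\langle h,h'\rangle\to\Z$ sending $h$ and $h'$ to generators.
So does one of $hh'$ and $h{h'}^{-1}$.
Two elements of a free group with the same normal closure are conjugate up to inversion, by a theorem of Magnus (see \cite[Chapter~II]{LS}).
Lemma~\ref{lem:band} therefore shows that the closed manifold is still $X$.

Perturb one of the two $M$-singularities to a circle with three cusps.
The two possible choices are mirror images with respect to a reflection of the base, so that one gives an oriented circle of class $[x]$ and the other of class $-[x]$.
We make the first choice and join the new circle to $Z$ by a cusp merge.
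The fibration is again good, and $[x]$ has been added to $[Z]$.

\medskip
\noindent\textit{Step 2: making $Z$ null-homotopic.}
The class $\alpha\in\pi_1(X)$ of $Z$ is now a product of commutators.
It suffices to replace $\alpha$ by $vuv^{-1}u^{-1}\alpha$ for arbitrary $u,v\in\pi_1(X)$, keeping the fibration good.

Merge two consecutive cusps of $Z$ along a path $J$ lying over an arc parallel to the image of the folds between them.
The high side becomes an annulus, and $Z$ splits into two circles.
Since the fibration is good, $J$ can be chosen in any homotopy class, and we can arrange that the two circles represent $u$ and $u^{-1}\alpha$.
By Lemma~\ref{lem:inversion}, both circles can be turned into islands surrounded by the former annulus.
The fiber there is the former low fiber with a tube added, so its fundamental group also surjects onto $\pi_1(X)$.
We can therefore merge the islands along a path in any homotopy class.
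A suitable choice gives a good fibration whose round locus represents $(vuv^{-1})(u^{-1}\alpha)$.

Once $Z$ is null-homotopic, we apply Lemma~\ref{lem:untwisted}.
\end{proof}

\section{Elimination of the round locus}\label{sec:elimination}

In this section, we normalize the braid associated with the round locus by band moves, and then prove the main theorems.

Let $f$ be a based fibration as in Proposition~\ref{prop:null-homotopic}, and let $\Delta$ be a disk slightly smaller than the low side of $f(Z_f)$.
The circle $Z_f$ is untwisted and orientation-preserving.
Crossing its image thus amounts to attaching a round $1$-handle $S^1\times[0,1]\times D^2$ to $f^{-1}(\Delta)$, fiberwise, along two disjoint framed sections $a_1,a_2$ over $\Pa\Delta$.
Both are homotopic to $Z_f$.
Let $P$ be the fiber over a base point in $\Pa\Delta$, and let $D_1,D_2\subset P$ be the attaching disks, oriented as parts of $\Pa([0,1]\times D^2)$.
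We put $c_i=\Pa D_i$.

Choose disjoint framed sections $s_1,s_2$ over all of $\Delta$ which agree with $a_1,a_2$ at the base point.
Trivializing along the $a_i$, respectively the $s_i$, we get two monodromies $\mu_a,\mu_s$ along $\Pa\Delta$.
They are mapping classes of $P$ relative to $\Pa P\cup D_1\cup D_2$, and they become equal when the disks are forgotten.
By the Birman exact sequence (see \cite{FM,Korkmaz}),
\[
\beta=\mu_s\mu_a^{-1}
\]
is a framed pure braid on $P$, which records the position of $\Pa s_1\cup\Pa s_2$ relative to $a_1\cup a_2$.
Since $a_i$ and $\Pa s_i$ are null-homotopic in $X$, so are both strands of $\beta$.

Suppose that we perform a band move near the base point, along a curve $b$ passing through $D_i$ and missing the other disk.
We extend the sections over the inserted pair by using its product part, with $D_i$ between $b'$ and $b''$.
Then $\beta$ is multiplied on the left by $(t_{b'}t_{b''}^{-1})^{\pm1}$, with either sign.

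Let $\delta$ be a component of $\Pa P$ joined to $D_i$ by an arc, and let $R$ be a regular neighborhood of the union of $\delta$, the arc and $D_i$, oriented by $D_i$.
We write $\Push_i(\delta)=t_\lambda t_\delta^{-1}$, where $\lambda$ is the other boundary curve of $R$, and call $R$ its \textit{support}.
If $\delta$ is capped by a disk, $\Push_i(\delta)$ becomes $t_{c_i}$.

\begin{lemma}\label{lem:braid}
After band moves, we can arrange that $\Pa P$ has exactly three components $\delta_0,\delta_1,\delta_2$, all null-homotopic in $X$, and that
\begin{equation}\label{eq:braid}
\beta=\Push_1(\delta_1)\Push_2(\delta_2)^{-1}\,t_{c_1}^{n_1}t_{c_2}^{n_2},
\end{equation}
where the two pushes have disjoint supports and $n_1+n_2=0$.
\end{lemma}

\begin{proof}
Join $D_1$ to an arc $I\subset\Pa P$ by an arc missing $D_2$, and apply Lemma~\ref{lem:conversion} to the first strand of $\beta$.
Each class $b_j^*$ is represented by a simple loop through $D_1$ isotopic to $b_j$, because conjugation is realized by point-pushing.
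Hence band moves along these loops change the first strand into $h_N^\epsilon$.
The band $h_N$ is untwisted, so it cuts off a new boundary component $\delta_1$.
For one value of $\epsilon$, the first strand is now that of $\Push_1(\delta_1)$.
Up to powers of the central elements $t_{c_1}$ and $t_{c_2}$, we thus have $\beta=\beta_2\Push_1(\delta_1)$, where $\beta_2$ moves only $D_2$, along a loop in $P\setminus\Int D_1$.
Join $D_2$ to another component of $\Pa P$ by an arc missing the support of $\Push_1(\delta_1)$, and repeat the argument for this loop in the surface $P\setminus\Int D_1$.
This gives \eqref{eq:braid} for some integers $n_1,n_2$.

Next we adjust these integers.
Attach an untwisted band to $\delta_i$, dividing it into two components $\delta'$ and $\delta''$.
For a suitable labeling, the lantern relation \cite{FM} in the four-holed sphere bounded by $\lambda,c_i,\delta',\delta''$ reads
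\[
\Push_i(\delta_i)=\Push_i(\delta')\Push_i(\delta'')\,t_{c_i}^{-1}.
\]
Curves parallel to $\delta'$ or $\delta''$ pass over the new band once.
For $i=1$, we complete the band move so as to cancel the left factor $\Push_1(\delta')$, and rename $\delta''$ as $\delta_1$.
This preserves the form \eqref{eq:braid} and decreases $n_1$ by one.
For $i=2$, we cancel the left factor $\Push_2(\delta'')^{-1}$ and rename $\delta'$ as $\delta_2$, which increases $n_2$ by one.
Hence we can achieve $n_1+n_2=0$.
The curves $\delta_1$ and $\delta_2$ are homotopic to the strands of $\beta$, so they are null-homotopic in $X$.

Finally, take disjoint arcs $y_1,\ldots,y_r\subset P$ with endpoints on $\Pa P\setminus(\delta_1\cup\delta_2)$ which cut $P$ into a disk with the two holes $\delta_1,\delta_2$.
For each $j$, attach a band at the endpoints of $y_j$ so that its core and $y_j$ form a two-sided curve, and insert a pair along this curve.
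We may keep these curves away from $D_1\cup D_2$, so that $\beta$ does not change.
Apart from $\delta_1$ and $\delta_2$, the new fiber has a single boundary component $\delta_0$.
Each new core is homotopic in $X$ to the corresponding $y_j$, relative to its endpoints.
Thus $\delta_0$ is homotopic to the outer boundary of the two-holed disk, and is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two M}]
Take the based fibration of Proposition~\ref{prop:null-homotopic} and normalize it by Lemma~\ref{lem:braid}.
Let $X_B=V\cup\bigsqcup_{i=0}^2(D^2\times S^2)$ be the result of surgery on the base link.
Since $B$ consists of three null-homotopic circles, $X_B$ is the connected sum of $X$ and three $S^2$-bundles over $S^2$.
Consequently
\begin{equation}\label{eq:seven}
X_B\sharp\CP\cong X\sharp4\CP\sharp3\overline{\CP}\cong X\sharp7\CP
\end{equation}
(see \cite[Section~5.2]{GS}).
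The fibration extends to $X_B\to S^2$, each fiber being capped by three disks.

On the capped fiber, the framed braid \eqref{eq:braid} becomes $t_{c_1}^{n}t_{c_2}^{-n}$ with $n=n_1+1$.
Reparametrizing the round handle by a loop of rotations of $D^2$ multiplies $\beta$ by $(t_{c_1}t_{c_2}^{-1})^{\pm1}$.
We can therefore make $\beta$ trivial, and assume that $a_i=\Pa s_i$ as framed sections.
The union of the round handle and the neighborhoods $\Delta\times D^2$ of $s_1$ and $s_2$ is then
\[
\bigl((\Delta\times\{0,1\})\cup(\Pa\Delta\times[0,1])\bigr)\times D^2\cong S^2\times D^2 .
\]
Replace it by $\Delta\times[0,1]\times\Pa D^2$, and denote the resulting manifold by $X_0$.
In terms of fibers, this extends the tube of the round handle over the whole low side.
Thus $X_0$ has a map to $S^2$ with connected fibers, with the same Lefschetz singularities and $M$-singularities as before, and without folds.

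By construction, $X_B$ is obtained from $X_0$ by surgery on a belt circle $c$ of the tube, which is a two-sided simple closed curve in a regular fiber.
Inserting a pair along $c$ gives a fibration on a manifold $X_1$ which is also obtained from $X_0$ by surgery on $c$, possibly with the other framing.
In $X_0\sharp\CP$, sliding $c$ over the exceptional sphere interchanges its two framings.
Hence $X_1\sharp\CP\cong X_B\sharp\CP$.
Blowing up $X_1$ at a regular point only adds one Lefschetz singularity.
By \eqref{eq:seven}, we have obtained a map $X\sharp7\CP\to S^2$ whose singularities are Lefschetz singularities and at most two $M$-singularities, with none of the latter if $W(X)=0$.

This proves (1)$\Rightarrow$(2) in Theorem~\ref{thm:main}, and (2)$\Rightarrow$(3) is obvious.
A twisted integral lift of $w_2(X\sharp Y)$ restricts to one on $X$ minus a ball, and so $W(X\sharp Y)=0$ implies $W(X)=0$.
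Applying Lemma~\ref{lem:necessity} to $X\sharp Y$, we obtain (3)$\Rightarrow$(1).
The same lemma shows that at least two $M$-singularities are needed when $W(X)\neq0$, which finishes the proof of Theorem~\ref{thm:two M}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we evaluate the criterion in some simple cases.

\begin{corollary}
Suppose that $H_1(X;\Z)$ has no orientation-preserving element of order two, as is the case when $\pi_1(X)$ is $\Z/2\Z$ or a free group.
Then $X\sharp7\CP$ admits a Lefschetz fibration over $S^2$.
\end{corollary}

\begin{proof}
The Poincar\'e dual of $W(X)$ has order at most two, and $w_1(X)$ takes the value $w_1w_3[X]=0$ on it.
Hence $W(X)=0$.
\end{proof}

\begin{corollary}
Let $N_g$ be the closed non-orientable surface of genus $g\geq 1$.
If $g$ is odd, then no connected sum $(N_g\times N_h)\sharp Y$ admits a Lefschetz fibration over an orientable surface.
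\end{corollary}

\begin{proof}
The class $w_3(N_g\times N_h)$ has the non-zero K\"unneth component $w_2(N_g)\times w_1(N_h)$.
\end{proof}

\begin{remark}\label{rem:blow-up needed}
The blow-ups in Theorem~\ref{thm:main} cannot be omitted altogether (cf.~\cite{BM} and \cite[Theorem~5.2]{Hayano}).
Let $X$ be the connected sum of two copies of the non-orientable $S^3$-bundle over $S^1$, for which $W(X)=0$.
Suppose that $f:X\to S^2$ is a Lefschetz fibration with fiber $F$ and $k$ critical points.
Since $H^2(X;\Z)=0$, the twisted fundamental class of $F$ vanishes in $X$, and $\chi(F)=\langle e(\Ker df),[F]\rangle=0$.
This gives $-2=\chi(X)=2\chi(F)+k\geq0$, a contradiction.
\end{remark}

\section{Problems and future directions}

The number seven comes from the three components of the base link and one change of framing.
We have no reason to believe that it is sharp.

\begin{problem}
What is the least $k$ such that $X\sharp k\CP$ admits a Lefschetz fibration over $S^2$ whenever $W(X)=0$?
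\end{problem}

\noindent
By Theorem~\ref{thm:main} and Remark~\ref{rem:blow-up needed}, we have $1\leq k\leq7$.

The computation in Remark~\ref{rem:blow-up needed} shows that a Lefschetz fibration with $\chi(F)\neq0$ can exist only if $b_2(X)>0$.

\begin{problem}
Does $X$ itself admit a Lefschetz fibration over $S^2$ if $W(X)=0$ and $b_2(X)>0$?
\end{problem}

\end{document}
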